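\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tT}{\tilde T}
\newcommand{\dist}{\operatorname{dis}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{namethm}{Theorem}

\begin{document}
\title{Convergence and exactness of homogeneous\\ continued fraction algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Some homogeneous continued fraction algorithms, like those of Euclid and Rauzy, are exact with respect to Lebesgue measure. Others, like that of Poincar\'e on three coordinates, are not even ergodic. We find the ergodic components of every unimodular Markov algorithm with finitely many branches on three coordinates. Such an algorithm is ergodic if and only if it converges almost everywhere, it is then exact unless its graph is periodic, and a finite test decides which case occurs. From four coordinates on, convergence does not imply ergodicity. In every dimension, however, a convergent algorithm is exact as soon as its radial projection is. We also prove the conjecture of Miernowski and Nogueira that the homogeneous Jacobi--Perron algorithm is exact.
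\end{abstract}

\section{Introduction}

This paper is about the piecewise linear maps which generalize the Euclidean algorithm $\cE$, the map that subtracts the smaller of two positive numbers from the larger. We ask which of them obey a zero-one law for Lebesgue measure. Rather than treat examples one at a time, we consider the following class as a whole.

Let $n\ge2$ and $\cC=(0,\infty)^n$. Take a strongly connected directed graph with a finite set $V$ of \emph{states} and at most countably many edges. To each edge $e$ attach a nonnegative matrix $B_e\in GL(n,\Z)$, not all of them permutation matrices. Assume that, for each state $v$, the cones $B_e\cC$ of the edges leaving $v$ are disjoint and cover $\cC$ up to a null set. The associated \emph{Markov algorithm on $n$ coordinates} acts on $X=V\times\cC$ by
$$
T(v,x)=(w,B_e^{-1}x)\qquad\text{if } e:v\to w \text{ and } x\in B_e\cC .
$$
The map it induces on rays, its \emph{radial projection}, is denoted by $\tT$. We call $T$ \emph{finite} if there are finitely many edges, and \emph{aperiodic} if the lengths of the cycles of the graph have greatest common divisor $1$. The Rauzy induction and the additive algorithms of Brun and Poincar\'e are finite Markov algorithms.

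Almost every point has an \emph{itinerary} $e_1e_2\ldots$ and lies in the \emph{cylinders} $B_{e_1}\cdots B_{e_k}\cC$. The algorithm is \emph{convergent} if, for almost every point, the angular diameter of these cones tends to zero. A \emph{tail set} is a set which is a preimage under $T^k$ for every $k$. The map $T$ is \emph{exact} if every tail set is null or conull, which implies that it is ergodic. All statements about sets are meant up to null sets.

Veech \cite{V2} proved that the Rauzy induction is ergodic, and Miernowski and Nogueira \cite{MN} proved that it is exact. Chaika and Nogueira \cite{CN} obtained ergodicity for a class of algorithms modelled on the Rauzy induction and for Selmer's algorithm. For radial projections, Fougeron \cite{F} gave a combinatorial sufficient condition for ergodicity, which has since been applied to many examples (see \cite{Me,Si}). The opposite behaviour occurs as well.

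\begin{namethm}[\cite{N}, Theorems 2.1 and 2.3]
The Poincar\'e algorithm on three coordinates is not ergodic, although its radial projection is ergodic.
\end{namethm}

Our first result shows that convergence rules out this discrepancy in every dimension. It assumes no recurrence, no invariant measure and no bound on distortion.

\begin{thm}\label{transfer}
Let $T$ be a finite convergent Markov algorithm. There is $M\geq1$ such that every tail set of $T$ is a union of rays and is invariant under $T^M$. Hence $T$ is ergodic, respectively exact, if and only if $\tT$ is. If moreover $\tT$ is conservative, then $T$ is ergodic, and $T$ is exact when it is aperiodic.
\end{thm}

The method also reaches algorithms with infinitely many branches, and settles the conjecture which closes \cite{MN}.

\begin{thm}\label{jp}
In every dimension, the homogeneous Jacobi--Perron algorithm is exact with respect to Lebesgue measure.
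\end{thm}

Our main result is a classification for $n=3$, that is, for two-dimensional continued fractions. Let $u_1,\dots,u_n$ be the canonical basis. The \emph{vertex graph} of a finite algorithm has the \emph{nodes} $(v,i)$, with $v\in V$ and $1\le i\le n$. It has one \emph{arrow} $(v,i)\to(w,j)$ for each edge $e:v\to w$ such that the $j$th column of $B_e$ is $u_i$. A \emph{sink} is a strongly connected component which no arrow leaves. A sink is \emph{branching} if two arrows start from one of its nodes.

\begin{thm}\label{main}
Let $T$ be a finite Markov algorithm on three coordinates, and let $\kappa$ be the number of branching sinks of its vertex graph.
\begin{enumerate}
\item If $\kappa=0$, then $T$ is convergent and ergodic, and $\tT$ is conservative. If $T$ is also aperiodic, it is exact.
\item If $\kappa\geq1$, then the $\ell^1$-norm along almost every orbit decreases to a limit $\ell>0$, and the cylinders of almost every point do not shrink to a ray. The map $\tT$ is totally dissipative and has exactly $\kappa$ ergodic components. These components and the function $\ell$ generate the $\sigma$-algebra of $T$-invariant sets.
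\end{enumerate}
In particular, for aperiodic $T$ the following are equivalent: $T$ is exact; $T$ is ergodic; $T$ is convergent; almost every orbit tends to the origin; $\tT$ is conservative; $\kappa=0$.
\end{thm}

So in this dimension the mechanism found by Nogueira for the Poincar\'e algorithm is the only obstruction to ergodicity. The restriction on the dimension is sharp.

\begin{thm}\label{example}
For every $n\geq4$ there is a finite, aperiodic, convergent Markov algorithm on $n$ coordinates for which neither $T$ nor $\tT$ is ergodic.
\end{thm}

We use several known ideas. The description of Lebesgue measure by a Markov chain of column sums comes from the theory of interval exchanges \cite{V1,K,AGY}, and Lemma \ref{two} is a form of an argument of Kerckhoff \cite{K}. Comparing nearby iterates along a path that keeps one vertex of a cone is the idea of \cite{MN}. The traps of Section 6 generalize the absorbing sets of \cite{MeN,N}, and the vertex graph is a relative of the degenerate subgraphs of \cite{F}.

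The plan is as follows. Section 2 introduces the chain of column sums, and Section 3 gives the exactness criterion on which the positive results rest. Theorems \ref{transfer} and \ref{jp} are proved in Sections 4 and 5. Section 6 describes an algorithm near a vertex of the simplex, and Section 7 deduces Theorem \ref{main}. The example of Theorem \ref{example} is built in Section 8. The last section returns to some classical algorithms.

\section{Heights and recurrence}

For $q\in\cC$ set
$$
N(q)=q_1\cdots q_n,\qquad \dist(q)=\frac{\max_i q_i}{\min_i q_i},\qquad dP_q(x)=N(q)\,e^{-\langle q,x\rangle}\,dx .
$$
We call $\dist(q)$ the \emph{distortion} of $q$. Under the probability $P_q$, which is equivalent to Lebesgue measure, the coordinates are independent exponential variables. Quotients of vectors are taken coordinate by coordinate.

\subsection{The chain of heights}

For a path $\gamma=e_1\ldots e_k$ write $B_\gamma=B_{e_1}\cdots B_{e_k}$ and $q^\gamma=B_\gamma^{\,t}q$. The entries of $q^\gamma$ are the \emph{heights} of the columns of $B_\gamma$. Since $|\det B_\gamma|=1$, a change of variables gives
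\begin{equation}\label{prob}
P_q(B_\gamma\cC)=\frac{N(q)}{N(q^\gamma)},
\end{equation}
and shows that, given $x\in B_\gamma\cC$, the vector $B_\gamma^{-1}x$ has law $P_{q^\gamma}$. If the column sums of $B_\gamma$ are at most $C_\gamma$, then
\begin{equation}\label{bounded}
\dist(q^\gamma)\le C_\gamma\dist(q),\qquad P_q(B_\gamma\cC)\geq (C_\gamma\dist(q))^{-n}.
\end{equation}

Fix a state $v$ and $q\in\cC$, and choose $x$ with law $P_q$. Let $v_k$ and $q^{(k)}$ be the state and the heights after $k$ steps. By the above, $(v_k,q^{(k)})$ is a Markov chain. Let $\cF_k$ be the $\sigma$-algebra generated by the first $k$ edges. We use L\'evy's zero-one law in the following form.
\begin{quote}
(L) An event $E$ which depends only on the itinerary holds almost everywhere on the set where $\limsup_kP_q(E\mid\cF_k)>0$.
\end{quote}
Applied to the events ``it happens after time $j$'', this shows that something happens infinitely often as soon as, at infinitely many times, its conditional probability of happening later is bounded from below.

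\begin{lemma}\label{grow}
For every edge $e$ there is a permutation $\pi_e$ such that $(B_e)_{i,\pi_e(i)}\geq1$, and so $q^e_{\pi_e(i)}\geq q_i$, for all $i$. Among any $|V|$ consecutive edges of a path, one has a matrix which is not a permutation matrix. Along every infinite path, $N(q^{(k)})\to\infty$.
\end{lemma}

\begin{proof}
The first claim holds because $\det B_e\ne0$. An edge with a permutation matrix is the only edge leaving its origin. So $|V|$ consecutive such edges would contain a cycle with no exit. This cycle would be the whole graph, which we excluded. Any other edge increases the sum of the heights by at least the smallest height, and the smallest height never decreases.
\end{proof}

\subsection{Recurrent algorithms}

We call $T$ \emph{recurrent} if $\liminf_k\dist(q^{(k)})<\infty$ almost everywhere, for every initial state. This does not depend on $q$.

\begin{lemma}\label{rec}
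Let $T$ be recurrent.
\begin{enumerate}
\item For every finite path $\gamma$, almost every itinerary follows $\gamma$ starting at infinitely many times, along which the distortion is bounded.
\item If some $B_\gamma$ is a positive matrix, then $T$ is convergent.
\item If $T$ is convergent, then $\tT$ is conservative and ergodic. If it is also aperiodic, every power of $\tT$ is ergodic.
\end{enumerate}
\end{lemma}

\begin{proof}
Join each state to the origin of $\gamma$ by a fixed path. Then (1) follows from (\ref{bounded}) and (L). Statement (2) follows from (1), because a positive matrix strictly contracts the Hilbert metric of $\cC$, with a bounded image, and a nonnegative one does not expand it.

For (3), let $A\subset\{w\}\times\cC$ be a union of rays of positive measure. By convergence, the itinerary determines the ray, so (L) applies to visits to $A$. Rescaling $q$ so that $\max q_i=1$, we see that
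$$
P_q(A)\geq\dist(q)^{-n}P_{(1,\dots,1)}(A).
$$
With (\ref{bounded}) and (L), this shows that almost every orbit visits $A$ infinitely often. Hence $\tT$ is conservative and ergodic. In the aperiodic case the paths leading to $w$ may be given any length modulo $m$, so the visits also occur at times divisible by $m$.
\end{proof}

\section{Exactness criterion}

In this section $T$ is convergent. Let $F$ be a bounded function which is measurable with respect to the tail sets. Every branch of $T$ is onto a copy of $\cC$, and every state has an incoming edge. So there are bounded functions $F_k$, unique almost everywhere, with
$$
F_0=F,\qquad F_k=F_{k+1}\circ T .
$$
Fix $v$ and $q$, and let $\Delta=\{\theta\in\cC:\langle q,\theta\rangle=1\}$. Write $x=r\theta$ with $\theta\in\Delta$. Under $P_q$, the variables $r$ and $\theta$ are independent, $\theta$ is uniform, and $r$ has a gamma law $\nu$. Set
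$$
F_j^\theta(r)=F_j(v,r\theta).
$$
The first lemma says that, seen at the scale of the heights, $F_{j+k}$ is almost a function of one linear form.

\begin{lemma}\label{diff}
For almost every $\theta\in\Delta$ and every $j\geq 0$, along the itinerary of $\theta$,
$$
\lim_{k\to\infty}\int_\cC\big|F_{j+k}(v_k,y)-F_j^\theta(\langle q^{(k)},y\rangle)\big|\,dP_{q^{(k)}}(y)=0 .
$$
\end{lemma}

\begin{proof}
We have $F_j=F_{j+k}\circ T^k$, and $\langle q,x\rangle=\langle q^{(k)},y\rangle$ when $T^k(v,x)=(v_k,y)$. So the integral is the average of $\|F_j^{\theta'}-F_j^\theta\|_{L^1(\nu)}$ over the points $\theta'$ of the $k$th cylinder of $\theta$.

By convergence, the cylinders generate the Borel sets of $\Delta$. Let $h$ run through a countable dense subset of $L^1(\nu)$. By the martingale theorem, for almost every $\theta$ and all such $h$, the averages of $\|F_j^{\theta'}-h\|$ tend to $\|F_j^\theta-h\|$. The upper limit of the integral is therefore at most $2\|F_j^\theta-h\|$, which is arbitrarily small.
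\end{proof}

The criterion compares two such linear forms at the same state.

\begin{lemma}\label{crit}
Let $\theta$ satisfy Lemma \ref{diff} and let $j,m\geq0$. Suppose that there is a sequence of pairs $k<l$, with $k\to\infty$, such that
$$
v_k=v_l,\qquad F_{j+l}=F_{j+k+m},\qquad q^{(l)}/q^{(k)}\to\rho\in\cC .
$$
If $\rho=(1,\dots,1)$, then $F_{j+m}^\theta=F_j^\theta$ almost everywhere. If $\dist(\rho)>1$, then these two functions are almost everywhere equal to the same constant.
\end{lemma}

\begin{proof}
Apply Lemma \ref{diff} to $F_{j+m}$ at time $k$ and to $F_j$ at time $l$. Both integrals involve the same function $F_{j+l}(v_l,\cdot)$. In the variables $z_i=q^{(k)}_iy_i$, the two measures become $P_{(1,\dots,1)}$ and $P_{q^{(l)}/q^{(k)}}$. Their densities are uniformly bounded from below on compact sets. Hence
$$
F_{j+m}^\theta(z_1+\dots+z_n)-F_j^\theta(\langle q^{(l)}/q^{(k)},z\rangle)\longrightarrow0\quad\text{in }L^1_{loc}(\cC).
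$$
Positive diagonal matrices act continuously on $L^1_{loc}(\cC)$, so
$$
F_{j+m}^\theta(z_1+\dots+z_n)=F_j^\theta(\langle\rho,z\rangle)\quad\text{for almost every }z\in\cC .
$$
This proves the first claim. If $\dist(\rho)>1$, the two linear forms are independent. Then $F_{j+m}^\theta(s)=F_j^\theta(t)$ for almost every $(s,t)$ with $\min\rho_i<t/s<\max\rho_i$. Both functions are thus locally constant on $(0,\infty)$, with the same value.
\end{proof}

\begin{cor}\label{loops}
Let $T$ be convergent and recurrent. Suppose that some state $w$ carries two loops $e,e'$ whose matrices have no common positive left eigenvector. Then $T$ is exact.
\end{cor}

\begin{proof}
By compactness, for every $K$ there is $\eta>0$ such that, whenever $\dist(q)\le K$, one of the vectors $q^e/q$ and $q^{e'}/q$ has distortion at least $1+\eta$. Both vectors stay in a compact subset of $\cC$.

By Lemma \ref{rec}(1), almost every orbit is infinitely often at $w$ with bounded distortion. By (\ref{bounded}) and (L), it takes the appropriate loop at infinitely many of these times. Lemma \ref{crit}, with $j=0$, $m=1$ and $l=k+1$, shows that $F_0=F_1$ and that this function is constant on rays. So $F=F\circ T$, and $F$ is constant by Lemma \ref{rec}(3).
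\end{proof}

\section{Proof of Theorem \ref{transfer}}

Here the distortion may tend to infinity, so a given loop need not be followed. We choose instead paths which depend on the heights. They have a definite probability, they leave the smallest height unchanged, and they increase some other height.

\subsection{Paths which keep a vertex}

Let $T$ be finite. If the closure of $B_e\cC$ contains $u_i$, then $u_i$ is a column of $B_e$, since it spans an extreme ray and the columns are primitive. We then say that $e$ \emph{keeps} the vertex $u_i$. There are finitely many cones, so there is $L$ such that
\begin{equation}\label{near}
\text{a point with } x_i>L\sum_{j\ne i}x_j \text{ can only follow an edge which keeps }u_i .
\end{equation}
If $q_i$ is a smallest entry of $q$, the set in (\ref{near}) has probability
$$
\prod_{j\neq i}\frac{q_j}{q_j+Lq_i}\geq(1+L)^{1-n}.
$$
So some edge which keeps $u_i$ has probability at least $p$, where $p>0$ depends only on $T$. The kept column has height $q_i$, which is still the smallest. By repetition we obtain, from any $(v,q)$, an infinite path which keeps one column forever and along which $N$ is multiplied by at most $1/p$ at each step. Call it the \emph{preferred path}.

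A pair of times $k<l$ is a \emph{$K$-return} if $v_k=v_l$ and the vector $\rho=q^{(l)}/q^{(k)}$ satisfies $\min\rho_i=1$ and $N(\rho)\le K$. Such vectors form a compact subset of $\cC$. Let $R=|V|\,n!$.

\begin{lemma}\label{returns}
Let $M\geq1$. Almost every itinerary has, with $k$ arbitrarily large,
\begin{enumerate}
\item $p^{-R}$-returns such that $l-k\le R$;
\item $(2/p)^{RM}$-returns such that $M$ divides $l-k$ and $N(\rho)\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Label each time on a preferred path by the state and by the composition of the permutations $\pi_e$ met so far. There are at most $R$ labels. If two times have the same label, then $\rho_i\geq 1$ for all $i$, by Lemma \ref{grow}. The index of the kept column is carried along by the permutations $\pi_e$, so it is the same at both times, and the corresponding entry of $\rho$ is $1$.

Two of the times $0,\dots,R$ have the same label. By (\ref{prob}), the first $R$ steps of the path have probability at least $p^R$. This holds for every initial pair $(v,q)$, so (1) follows from (L).

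For (2), let $s_0=0$, and let $s_{a+1}$ be the first time at which $N$ has at least doubled since $s_a$. It is finite by Lemma \ref{grow}, and the factor is at most $2/p$. Two of the times $s_0,\dots,s_{RM}$ have the same label and the same residue modulo $M$. The path up to $s_{RM}$ has probability at least $(p/2)^{RM}$, and (L) applies again.
\end{proof}

\subsection{Tail sets}

Let $T$ be finite and convergent, let $F$ be as in Section 3, and put $M=R!$. For almost every $\theta$, choose returns of the first kind along which $m=l-k$ is constant and the ratio converges. The limit $\rho$ has $\min\rho_i=1$. So either $\rho=(1,\dots,1)$ or $\dist(\rho)>1$. In both cases Lemma \ref{crit} gives $F^\theta_{j+m}=F^\theta_j$ for every $j$. As $m$ divides $M$, we get
$$
F_{j+M}=F_j\quad\text{almost everywhere, for all } j .
$$
In particular $F=F_M\circ T^M=F\circ T^M$.

Now choose returns of the second kind along which the ratio converges. We have just seen that $F_l=F_k$. The limit satisfies $\min\rho_i=1$ and $N(\rho)\geq2$, so $\dist(\rho)>1$. Lemma \ref{crit}, with $j=m=0$, shows that $F$ is constant on almost every ray.

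The tail sets of $T$ are therefore those of $\tT$, and they are the $\tT^M$-invariant sets. Invariant sets are tail sets, so the claims on ergodicity and exactness follow.

Finally let $\tT$ be conservative. By convergence, almost every point lies in a cylinder $B_\gamma\cC$ with $B_\gamma$ positive. It returns to this cylinder infinitely often. Each time the path $\gamma$ has been followed, the distortion is at most the largest entry of $B_\gamma$. Thus $T$ is recurrent, and Lemma \ref{rec}(3) completes the proof. \hfill$\square$

\section{Proof of Theorem \ref{jp}}

Write $n=d+1$ and number the coordinates from $0$ to $d$. The Jacobi--Perron algorithm acts on $\Omega=\{x\in\cC: x_0>x_1,\dots,x_d\}$ by
$$
\cJ(x)=(x_1,\;x_2-a_1x_1,\;\dots,\;x_d-a_{d-1}x_1,\;x_0-a_dx_1),
$$
where $a_i=\lfloor x_{i+1}/x_1\rfloor$ for $1\le i<d$ and $a_d=\lfloor x_0/x_1\rfloor\geq1$. Its inverse branches are
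$$
A_a(y)=(a_dy_0+y_d,\;y_0,\;a_1y_0+y_1,\;\dots,\;a_{d-1}y_0+y_{d-1}).
$$
We check the hypotheses of Corollary \ref{loops}.

\subsection{The graph}

The Markov structure is classical (see \cite{S,BG}). Cut $\Omega$ into $d!$ cones $\Omega_\sigma$ according to the order of $x_1,\dots,x_d$. Each of them is generated by a basis of $\Z^n$ made of vectors of zeros and ones with $x_0=1$, and $(1,0,\dots,0)$ is always one of these. The order of the coordinates of $A_a(y)$ is determined by $a$ and by the order of those of $y$. So $A_a\Omega_\tau$ is either contained in one cone $\Omega_\sigma$ or disjoint from $\Omega$. In the bases above, each inclusion is given by a nonnegative matrix of $GL(n,\Z)$.

Let $\Omega_*=\{x_0>x_1>\dots>x_d>0\}$, and let $D_1,D_2$ be the branches with $a=(0,\dots,0,1)$ and $a=(0,\dots,0,2)$. They are loops at $\Omega_*$. Since $D_1^d\,\Omega\subset\Omega_*$, every state can be reached from $\Omega_*$.

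Conversely, we claim that for $0\le m\le d$ there is $x\in\Omega$, with distinct coordinates and with $x_1,\dots,x_m$ in any prescribed order, such that $\cJ^m(x)\in\Omega_*$. This is clear for $m=0$. For $m\geq1$, take by induction a point $y$ with $y_1,\dots,y_{m-1}$ in the order prescribed for $x_2,\dots,x_m$. For $i<m$ let $a_i=1$ if $x_{i+1}$ is to exceed $x_1$. Let $a_d=2$, and let the other digits be $0$. Then $x=A_a(y)$ has the required properties. The case $m=d$ shows that the graph is strongly connected.

\subsection{Recurrence, convergence and the two loops}

Take $q=(1,\dots,1)$, which corresponds to the linear form $x_0$. After $k$ steps this form becomes $Q(y)=\sum Q_iy_i$. One more step replaces $Q_0$ by a number at least $a_dQ_0$, and replaces $Q_1,\dots,Q_d$ by $Q_2,\dots,Q_d,Q_0$. By induction, $Q_0\geq Q_i\geq0$. The heights are the values of $Q$ at the generators, so they lie in $[Q_0,nQ_0]$. Hence $\cJ$ is recurrent.

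In the original coordinates $D_1$ is a primitive matrix. Its Perron vector is $(t^d,\dots,t,1)$ with $t>1$, and this lies in the open cone $\Omega_*$. So a power of $D_1$ is positive in the basis of $\Omega_*$, and $\cJ$ is convergent by Lemma \ref{rec}(2).

Suppose that a form $Q$ is positive at the generators of $\Omega_*$, and that $Q\circ D_1$ and $Q\circ D_2$ are both proportional to $Q$. Their difference is $Q_0y_0$, with $Q_0>0$, so $Q$ is a multiple of $y_0$. But $y_0\circ D_1=y_0+y_d$, a contradiction. Corollary \ref{loops} now shows that $\cJ$ is exact. \hfill$\square$

\section{Links and traps}

In this section and the next, $T$ is finite and $C$ bounds the column sums of the matrices $B_e$. One step multiplies the largest height by at most $C$.

\subsection{The two largest heights}

\begin{lemma}\label{two}
From any $(v,q)$, with probability at least $1/2$, the chain reaches heights whose two largest entries have ratio at most $2nC$.
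\end{lemma}

\begin{proof}
Let $q_c$ be a largest entry of $q$. Let $\tau$ be the first time at which two heights are at least $q_c$. We may assume $\tau>0$.

Let $k<\tau$, and let $B$ be the matrix of the first $k$ edges. A column of $B$ with a nonzero entry in row $c$ has height at least $q_c$. So there is just one such column, say the $j$th, and it has the largest height. Its entry in row $c$ is $1$, because $B$ is unimodular. If $y=B^{-1}x$, then $y_j=x_c$, and
$$
q^{(k)}_jx_c\le\langle q^{(k)},y\rangle=\langle q,x\rangle .
$$
The heights before time $\tau$ are thus at most $\langle q,x\rangle/x_c$, and $\tau<\infty$ by Lemma \ref{grow}.

The probability that $q_cx_c\le t\langle q,x\rangle$ is $1-(1-t)^{n-1}\le nt$. So with probability at least $1/2$, all heights before time $\tau$ are at most $2nq_c$. In that case the two largest heights at time $\tau$ lie in $[q_c,2nCq_c]$.
\end{proof}

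\begin{cor}\label{dimtwo}
A finite Markov algorithm on two coordinates is ergodic, and the norms along almost every orbit have a finite sum.
\end{cor}

\begin{proof}
The algorithm is recurrent by Lemma \ref{two} and (L). Its cylinders are intervals of rays, whose measure tends to zero by (\ref{prob}) and Lemma \ref{grow}, so it is convergent. It is ergodic by Lemma \ref{rec}(3) and Theorem \ref{transfer}.

Up to the order of its columns, a nonnegative matrix of $GL(2,\Z)$ is a product of the two elementary matrices which are the inverse branches of $\cE$. So, up to the order of coordinates, the $k$th iterate of $\xi$ is $\cE^{j_k}\xi$ for some $j_k$. By Lemma \ref{grow}, $j_k\geq\lfloor k/|V|\rfloor$. It remains to see that $\sum_j\|\cE^j\xi\|_1<\infty$.

Let $r_0>r_1>\cdots$ be the successive remainders of $\xi$, and $a_i=\lfloor r_{i-1}/r_i\rfloor$ its partial quotients. The sum is at most $2\sum_ia_ir_{i-1}$. We have $r_{i+2}\le r_i/2$. For almost every $\xi$ we also have $a_i\le i^2$ for all large $i$, by the Borel--Bernstein theorem \cite{Kh}. So the sum is finite.
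\end{proof}

\subsection{The link of a vertex}

Now let $n=3$. At a node $(v,i)$, write a point as $(x_i,\xi)$, where $\xi\in(0,\infty)^2$ consists of the other two coordinates. Consider an arrow $(v,i)\to(w,j)$, given by an edge $e$. Deleting row $i$ and column $j$ of $B_e$ leaves a nonnegative matrix $\bar B\in GL(2,\Z)$. Let $\beta$ be row $i$ of $B_e$ without its $j$th entry. The edge acts by
\begin{equation}\label{link}
(x_i,\xi)\longmapsto(x_i-\langle\beta,\bar B^{-1}\xi\rangle,\;\bar B^{-1}\xi),
\end{equation}
and a point follows it exactly when this image is positive.

Let $x_i$ be large and use (\ref{near}). We see that every node has an outgoing arrow, and that the cones $\bar B(0,\infty)^2$ of the arrows leaving a node partition the quadrant.

Let $\cK$ be a branching sink. Its nodes, its arrows and the matrices $\bar B$ define a finite Markov algorithm $T_\cK$ on two coordinates. Indeed, at a node with two arrows the matrices $\bar B$ are not permutation matrices. Along the $T_\cK$-orbit $\xi_1,\xi_2,\dots$ of $\xi$ from a given node, set
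$$
S(\xi)=\sum_{k\geq1}\langle\beta_k,\xi_k\rangle ,
$$
where $\beta_k$ belongs to the $k$th arrow. This sum is finite almost everywhere by Corollary \ref{dimtwo}. The \emph{trap} $Y_\cK\subset X$ is the union, over the nodes $(v,i)$ of $\cK$, of the sets $\{(v,x):x_i>S(\xi)\}$.

\begin{lemma}\label{trap}
Up to a null set, $Y_\cK$ is the set of points which follow arrows of $\cK$ forever. On $Y_\cK$ the map $T$ is conjugate to $\mathrm{id}\times T_\cK$, acting on $(0,\infty)\times(\cK\times(0,\infty)^2)$. The first coordinate is the limit $\ell$ of the norms along the orbit. Different sinks have disjoint traps.
\end{lemma}

\begin{proof}
By (\ref{link}), a point follows the arrows forever if $x_i>S(\xi)$, and only if $x_i\geq S(\xi)$. The set where equality holds is null. In the trap, $\xi_k\to0$ and the remaining coordinate tends to $\ell=x_i-S(\xi)>0$. So the orbit singles out the kept vertex, and the sets which make up the traps are pairwise disjoint. The map $(x_i,\xi)\mapsto(\ell,\xi)$ preserves Lebesgue measure and gives the conjugacy.
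\end{proof}

\section{Proof of Theorem \ref{main}}

We first lead the chain into a sink. A branching sink then captures the orbit with a definite probability. Any other sink brings the distortion back to a bounded value.

\subsection{Reaching a sink}

Call $q$ \emph{$K$-adapted} to a node $(v,i)$ if
$$
\max_jq_j\le K\min_{j\ne i}q_j .
$$
The height $q_i$ may be arbitrarily small. By Lemma \ref{two}, with probability at least $1/2$ the chain reaches heights which are $6C$-adapted to the node of the smallest height.

Suppose that $q$ is $K$-adapted to $(v,i)$, and consider an arrow leaving this node. The kept column has height $q_i$. The other two columns have a nonzero entry outside row $i$, so their heights lie between $\min_{j\neq i}q_j$ and $C\max_j q_j$. The new heights are therefore $CK$-adapted to the new node. By (\ref{prob}), the arrow has probability at least $(CK)^{-2}$.

Every node is joined to a sink by at most $3|V|$ arrows. So there are constants $K_1$ and $p_1>0$ such that, from any $(v,q)$, with probability at least $p_1$, the chain reaches heights which are $K_1$-adapted to a node of a sink.

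\begin{lemma}\label{cycle}
Let $q$ be $K$-adapted to a node $(v,i)$ of a sink which is not branching. With probability at least $1/2$, the chain reaches heights of distortion at most $2CK$.
\end{lemma}

\begin{proof}
There is a unique infinite path of arrows from $(v,i)$. Let $s$ be the first time at which $N$ has at least doubled along it. This time is finite by Lemma \ref{grow}. By (\ref{prob}), with probability at least $1/2$ the point leaves the path during the first $s$ steps.

Just before it leaves, $N$ has less than doubled. No height has decreased, in the sense of Lemma \ref{grow}, so all heights are at most $2\max_jq_j$. The two which do not belong to the kept vertex are at least $\min_{j\ne i}q_j$. The next edge does not keep the vertex, so each of its columns involves one of those two. All the new heights thus lie between $\min_{j\neq i}q_j$ and $2C\max_jq_j$.
\end{proof}

\subsection{The case $\kappa=0$}

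From any $(v,q)$, the chain reaches distortion at most $2CK_1$ with probability at least $p_1/2$. By (L), $T$ is recurrent. Since $N(q^{(k)})\to\infty$, the smallest height tends to infinity almost surely. As $\langle q^{(k)},y\rangle=\langle q,x\rangle$ for the $k$th iterate $y$, the orbit tends to the origin.

We claim that, along such an orbit, the matrices $B^{(k)}=B_{e_1}\cdots B_{e_k}$ are eventually positive. Fix a row $i$. The number of zeros in this row does not increase with $k$, by Lemma \ref{grow}.

If the row has two zeros for all $k$, its third entry is $1$. Then $x_i$ is a coordinate of every iterate, which is impossible. If the row has exactly one zero for all large $k$, consider the column which contains this zero. The corresponding column of $B^{(k+1)}$ is a nonnegative combination of columns of $B^{(k)}$, and it can only involve that one. Both are primitive, so they are equal. This column has a constant height, which is again impossible. The claim is proved.

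By Lemma \ref{rec}, $T$ is convergent and $\tT$ is conservative. Theorem \ref{transfer} now gives statement (1).

\subsection{The case $\kappa\geq1$}

Suppose that the sink reached in Section 7.1 is not branching. Apply Lemma \ref{cycle}, and then follow a fixed path to a state which carries a node of a branching sink. By (\ref{bounded}), we obtain constants $K_2$ and $p_2>0$ with the following property. From any $(v,q)$, with probability at least $p_2$, the chain reaches heights which are $K_2$-adapted to a node of a branching sink.

At that node, rescale the heights so that the largest is $1$. This does not change the probability of the trap, which is a union of rays. The kept vertex has height at most $1$ and the other two heights lie in $[1/K_2,1]$. So the probability that $x_i>S(\xi)$ is at least
$$
K_2^{-2}\int_{(0,\infty)^2}e^{-S(\xi)-\|\xi\|_1}\,d\xi>0 .
$$
By Lemma \ref{trap}, entering a trap is an event which depends only on the itinerary. By (L), almost every orbit enters a trap.

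Along such an orbit the norm decreases to $\ell>0$. The late cylinders all have a common column, so they do not shrink to the ray of $x$. The orbit under $\tT$ approaches the vertices of the simplex and leaves every compact subset of its interior. Hence $\tT$ is totally dissipative.

Each $T_\cK$ is ergodic by Corollary \ref{dimtwo}. By Lemma \ref{trap}, an invariant function on $Y_\cK$ is therefore a function of $\ell$. So the invariant functions on $X$ are the functions of $\ell$ and of the trap which the orbit enters. Since $\ell$ is homogeneous of degree one, those which are constant on rays depend only on the trap. This proves (2).

The final equivalences hold because all the listed properties are true when $\kappa=0$ and false when $\kappa\geq1$. \hfill$\square$

\section{Proof of Theorem \ref{example}}

With four coordinates, two of them can act as a clock while the others are reduced. We arrange that the clock runs longer and longer. One bit of memory, which is changed only when the clock stops at once, then freezes with positive probability.

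\subsection{The algorithm}

A \emph{step} $(i,j)$ subtracts the smaller of $x_i,x_j$ from the larger, whose index is said to \emph{win}. If $i$ wins, the column $l_j$ of the current matrix becomes $l_j+l_i$, and $q_j$ becomes $q_j+q_i$. The \emph{routine} $R(i,j)$ repeats this step until both indices have won. It ends almost surely. If $i$ wins the first $m\geq1$ steps and $j$ wins the next, the new columns are
\begin{equation}\label{routine}
l_j'=l_j+ml_i,\qquad l_i'=l_j+(m+1)l_i .
\end{equation}
So both new heights are at least $q_i+q_j$, and their ratio is at most $2$.

The algorithm carries a sign, $+$ or $-$, and repeats the following \emph{round}.
\begin{enumerate}
\item Run $R(2,3)$.
\item Run $R(1,2)$, but before each of its steps run the \emph{block} $R(3,4),R(4,5),\dots,R(n-1,n)$.
\item Change the sign if the first step of $R(1,2)$ was won by $2$.
\end{enumerate}
The states record the sign, the position in the round and the first winner of each routine in progress. We keep only those which can occur. There are finitely many, and two edges leave each of them. Every state leads to the start of a round with either sign, so the graph is strongly connected. A repeated win inside $R(2,3)$ is a loop, so the algorithm is aperiodic.

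\subsection{Convergence}

The vertices of the current cylinder in $\Delta$ are the points $p_i=l_i/q_i$, where $q_i$ is the current height. Each step replaces one of them by a convex combination of two, so the diameter never increases.

A routine $R(i,j)$ replaces the segment $[p_i,p_j]$ by a subsegment of relative length
$$
\frac{q_iq_j}{q_i'q_j'}\le\frac14 .
$$
If $y$ is the current point at the start of the routine, this subsegment contains the point of parameter $q_iy_i/(q_iy_i+q_jy_j)$. This parameter is uniform on $[0,1]$. When it lies in $[3/8,5/8]$, both new vertices give weight at least $1/8$ to each of $p_i$ and $p_j$. So this happens with conditional probability at least $1/4$, and we then call the routine \emph{good}.

In the second part of a round, $R(1,2)$ and the blocks use disjoint sets of coordinates, so they are conditionally independent. Hence, with conditional probability at least $4^{1-n}$, the routines $R(2,3)$ and $R(1,2)$ and those of the first block are all good. The later blocks only form convex combinations of $p_3,\dots,p_n$. In that case every vertex at the end of the round gives weight at least $8^{-n}$ to the vertex $p_3$ of the start of the round. The diameter is then multiplied by at most $1-8^{-n}$. By (L) this happens infinitely often, so $T$ is convergent.

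\subsection{Two invariant sets}

Let $u=q_3/q_1$ at the start of a round, and assume $u\geq1$. After $R(2,3)$ the heights satisfy
$$
q_2\geq uq_1,\qquad q_3\geq q_2/2 .
$$
Let $W$ be the number of steps of $R(1,2)$ which $1$ wins before $2$ first wins. For an integer $m\geq 1$, the conditional probability that $W<m$ is $mq_1/(q_2+mq_1)\le m/u$. So $W\geq\sqrt u$ with probability at least $1-2/\sqrt u$.

Suppose that $W\geq\sqrt u$. Then the sign does not change. By (\ref{routine}), the first height at the end of the round is at most $(W+2)q_2$. The block is run $W+1$ times. After its first run, the heights of indices $3$ and $4$ are both at least $q_2/2$. Each further run at least doubles the smaller of them. So the value $u'$ at the start of the next round satisfies
$$
u'\geq\frac{2^{W-1}}{W+2}\geq W^4\geq u^2,
$$
provided that $u$ is at least a large absolute constant $u_0$.

Start a round with either sign and with $q_3/q_1=u_0$. Under $P_q$, the sign never changes with probability at least
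$$
1-2\sum_{j\geq0}u_0^{-2^{j-1}},
$$
which is positive for $u_0$ large. Consider the set of points whose sign is eventually $+$, and the set of those whose sign is eventually $-$. They are disjoint invariant unions of rays, and both have positive measure. So neither $T$ nor $\tT$ is ergodic. \hfill$\square$

\section{Remarks}

The test of Theorem \ref{main} takes a few lines for the classical algorithms on three coordinates.

The Poincar\'e algorithm sorts the coordinates increasingly and returns $(x_1,x_2-x_1,x_3-x_2)$. It has one state, and each node sends two arrows to the third node. Thus $\kappa=1$, and we recover the theorem of Nogueira quoted in the introduction.

The fully subtractive algorithm subtracts the smallest coordinate from the other two, without sorting. Each node carries two loops, so $\kappa=3$ and the radial projection has three ergodic components.

Brun's algorithm acts on the cone generated by $g_1=(1,0,0)$, $g_2=(1,1,0)$ and $g_3=(1,1,1)$. It subtracts the second coordinate from the first and sorts the result. All arrows from $g_3$ go to $g_2$, all arrows from $g_2$ go to $g_1$, and the only arrow from $g_1$ is a loop. Thus $\kappa=0$ and the algorithm is exact.

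In higher dimension, Theorem \ref{transfer} contains the main theorem of \cite{MN}, since the Rauzy induction is convergent and aperiodic, with a conservative radial projection (see \cite{V1,MN}). The argument of Section 5 also applies to the multiplicative Brun algorithm. That algorithm has the single state $\Omega_*$, the same loops $D_1,D_2$, and the same bound $Q_0\geq Q_i$.

Two questions remain open. The algorithm of Section 8 has several states, and we do not know whether a finite convergent algorithm with a single state can fail to be ergodic. Our proofs also use the Markov property throughout, and we do not know what replaces Theorem \ref{main} without it.

\end{document}
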